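# A short proof of the uniqueness of the Jiang–Su algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that all simple monotracial inductive limits of prime dimension drop algebras are isomorphic, together with Masumoto's characterization of the systems that have such a limit. The proof uses no K-theory, no Fraïssé theory and no approximate diagonalization. The maps used to build the isomorphism need not be injective or trace-preserving.

## 1. Introduction

A *block* is a prime dimension drop algebra
$$Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q): f(0)\in M_p\otimes 1,\ f(1)\in 1\otimes M_q\},\qquad \gcd(p,q)=1 .$$
Homomorphisms are unital $*$-homomorphisms, and traces are tracial states. A *system* is a sequence of blocks $A_1\subset A_2\subset\cdots$ with unital inclusions $\iota_{n,m}\colon A_m\to A_n$. The *variation* $V(\varphi)$ of a homomorphism between blocks is the largest oscillation of its ordered eigenvalue functions (see Section 2). Let $\mathcal Z$ denote the Jiang–Su algebra.

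**Theorem** (Jiang–Su [JS], Masumoto [M2, Theorem 3.13]). *For a system $(A_n)$ with limit $A$, the following are equivalent.*

1. *$A\cong\mathcal Z$.*
2. *$\lim_{n}V(\iota_{n,m})=0$ for every $m$.*
3. *$A$ is simple and has a unique trace.*

Sections 2–4 show that (2) and (3) are equivalent, and that any two systems satisfying them have isomorphic limits. Jiang and Su construct $\mathcal Z$ as the limit of a system satisfying (3), so this proves the theorem. Section 5 gives an independent construction of such a system and covers the definition of $\mathcal Z$ as a Fraïssé limit, which is the one used in [M2].

### Previous proofs

Jiang and Su deduced (1)⇔(3) from a classification theorem proved with KK-theory [JS, Theorem 6.2]. It also follows from Robert's classification by the Cuntz semigroup [R].

The most elementary proof of the full theorem that I know of is Masumoto's [M2], which builds on [E+] and [M1]. It uses metric Fraïssé theory, approximate diagonalization, an arithmetic construction of embeddings and a procedure for correcting traces. It also needs separate combinatorial criteria for simplicity and for uniqueness of the trace.

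Ghasemi [G, Theorem 4.6] later gave a direct intertwining by trace-preserving maps, but for specially constructed systems. That paper and Schemaitat's [S] simplify the proof of a different result, the strong self-absorption of $\mathcal Z$.

### What is new

The theorem is known. The contribution is the proof, which has three simplifications.

* **Traces are never matched.** The variation of $\iota\colon D\to E$ is the diameter, in the quantile metric, of the set of traces pulled back along $\iota$ (Lemma 1). If it is small, then *any* two homomorphisms from $E$ to a block are nearly conjugate on a given finite part of $\iota(D)$ (Lemma 4). So the intertwining needs only *some* homomorphism at each step, and a line segment in a simplex provides one (Lemma 2). This replaces the Fraïssé theory and [M2, 3.2 and 3.4–3.8].
* **Homomorphisms are never diagonalized along the interval.** The unitaries that work in a single fibre form a connected set. A compactness argument (Lemma 3) then produces a continuous unitary satisfying the boundary conditions. This replaces [M2, 3.1(2) and 3.3].
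* **The equivalence (2)⇔(3) takes a few lines** once Lemma 1 is available. This replaces [M2, 3.10–3.12].

Several ingredients are borrowed. The normal form of a representation is standard [JS, M2]. Connectedness of the unitary groups of commutants is used in [M1, M2], and [M1] shows that maps of small variation inducing the same faithful trace have close eigenvalue patterns. The quantile metric is the bottleneck, or $\infty$-Wasserstein, distance used for related purposes in [JSV, JV, J]. Lemma 1(b) is a well-known property of it; compare [JV]. Small variation is an approximate form of the trace-collapsing property of [RW]. Lemma 3 is an elementary relative of the approximate selection theorems for set-valued maps [AC]. The intertwining argument is Elliott's [El]. All of these ingredients are proved below in the form needed.

## 2. Representations, traces and variation

Let $D=Z_{p,q}$, and define $h\in D$ by $h(t)=t\cdot1$. Write $\mathrm{tr}$ for the normalized trace of a matrix algebra. Besides basic C\*-algebra theory, we use three standard facts.

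* The irreducible representations of $D$ are the evaluations $\mathrm{ev}_t$ for $0<t<1$, and the representations $e_0,e_1$ given by $f(0)=e_0(f)\otimes1$ and $f(1)=1\otimes e_1(f)$. Thus $\mathrm{ev}_0\cong e_0^{\oplus q}$ and $\mathrm{ev}_1\cong e_1^{\oplus p}$.
* The traces of $D$ are the maps $f\mapsto\int\mathrm{tr}f(t)\,d\mu(t)$, where $\mu$ is a probability measure on $[0,1]$. We identify a trace with its measure, which is the distribution of $h$. Faithful traces correspond to measures of full support.
* $D$ has no projections other than $0$ and $1$, since the rank of a projection is constant and divisible by both $p$ and $q$.

### Normal form

Decompose a representation $\pi\colon D\to M_N$ into irreducibles, and group as many copies of $e_0,e_1$ as possible into copies of $\mathrm{ev}_0,\mathrm{ev}_1$. This shows that $\pi$ is unitarily equivalent to
$$\sigma_x=e_0^{\oplus a}\oplus\mathrm{ev}_{x_1}\oplus\dots\oplus\mathrm{ev}_{x_k}\oplus e_1^{\oplus b},\qquad 0\le a<q,\quad 0\le b<p,$$
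for some $x$ in the simplex $\Delta=\{0\le x_1\le\dots\le x_k\le1\}$, which is a point if $k=0$.

Since $N=ap+kpq+bq$ and $p,q$ are coprime, **the integers $a,b,k$ depend only on $N$**. Every $N\ge pq$ occurs. Indeed, choose $a,b$ in the stated ranges with $ap\equiv N \pmod q$ and $bq\equiv N\pmod p$. Then $N-ap-bq$ is a multiple of $pq$ greater than $-pq$.

In increasing order, the eigenvalues of $\pi(h)$ are $0$ repeated $ap$ times, each $x_i$ repeated $pq$ times, and $1$ repeated $bq$ times. So $x=x(\pi)$ is determined by $\pi$.

For a homomorphism $\varphi$ from $D$ to a block, put $\varphi_s=\mathrm{ev}_s\circ\varphi$. The functions $s\mapsto x_i(\varphi_s)$ form the normalized eigenvalue pattern of [M2], and the variation is
$$V(\varphi)=\sup_{s,s'}\|x(\varphi_s)-x(\varphi_{s'})\|_\infty .$$

### The quantile metric

The quantile function $\Lambda_\mu\colon(0,1]\to[0,1]$ of a probability measure $\mu$ on $[0,1]$ is defined by
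$$\Lambda_\mu(r)\le t\iff\mu[0,t]\ge r .$$
It pushes Lebesgue measure forward to $\mu$. Hence
$$d(\mu,\nu)=\|\Lambda_\mu-\Lambda_\nu\|_\infty$$
is a metric on the traces of $D$, and convergence in $d$ implies weak\* convergence.

If $\pi$ has dimension $N$, then $\Lambda_{\mathrm{tr}\circ\pi}(r)$ is the $\lceil rN\rceil$-th smallest eigenvalue of $\pi(h)$. So for representations $\pi,\rho$ of the same dimension,
$$d(\mathrm{tr}\circ\pi,\mathrm{tr}\circ\rho)=\|x(\pi)-x(\rho)\|_\infty. \tag{2.1}$$

**Lemma 1.**

(a) *For a homomorphism $\iota\colon D\to E$ of blocks,*
$$V(\iota)=\sup\{d(\tau\circ\iota,\tau'\circ\iota):\tau,\tau'\text{ traces on }E\}.$$

(b) *If traces $\mu_n$ on $D$ converge weak\* to a faithful trace $\mu$, then $d(\mu_n,\mu)\to0$.*

*Proof.* (a) Put $\mu_s=\mathrm{tr}\circ\iota_s$. By (2.1), $V(\iota)=\sup_{s,s'}d(\mu_s,\mu_{s'})$, which gives "$\le$".

For the converse, fix $r$. Let $t_-$ and $t_+$ be the infimum and supremum over $s$ of $\Lambda_{\mu_s}(r)$, so that $t_+-t_-\le V(\iota)$. For every $s$ we have $\mu_s[0,t_+]\ge r$, and $\mu_s[0,t]<r$ whenever $t<t_-$. Each $\tau\circ\iota$ is an average $\int\mu_s\,d\tau(s)$, so it satisfies the same inequalities. Thus $\Lambda_{\tau\circ\iota}(r)\in[t_-,t_+]$ for every $\tau$.

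(b) Suppose not. After passing to a subsequence, there are $r_n\in(0,1]$ and fixed $t<t'$ such that one of $\Lambda_{\mu_n}(r_n)$, $\Lambda_\mu(r_n)$ is at most $t$ and the other is at least $t'$. Labelling the two measures $\mu_n,\mu$ as $\nu_n,\nu_n'$ in the appropriate order, we get
$$\nu_n[0,t]\ge r_n\ge\nu_n'[0,t').$$
Choose distinct continuous functions $g,g'$ with $1_{[0,t]}\le g\le g'\le1_{[0,t')}$. Then $\int g\,d\nu_n\ge\int g'\,d\nu_n'$. In the limit $\int(g'-g)\,d\mu\le0$, which contradicts faithfulness. ∎

## 3. Existence and uniqueness of homomorphisms

**Lemma 2.** *Let $\pi,\rho$ be representations of $D=Z_{p,q}$ of coprime dimensions $P,Q$. There is a homomorphism $\varphi\colon D\to Z_{P,Q}$ with*
$$\varphi_0=\pi\otimes1,\qquad \varphi_1=1\otimes\rho,\qquad V(\varphi)=d(\mathrm{tr}\circ\pi,\mathrm{tr}\circ\rho).$$
*In particular, $D$ has a homomorphism to every block $Z_{P,Q}$ with $P,Q\ge pq$.*

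*Proof.* Write $\pi\otimes1=\mathrm{Ad}\,v_0\circ\sigma_x$ and $1\otimes\rho=\mathrm{Ad}\,v_1\circ\sigma_y$. Both have dimension $PQ$, so they have the same $a,b,k$. Join $v_0$ to $v_1$ by a path $(v_s)$ in $U(PQ)$ and put
$$\varphi_s=\mathrm{Ad}\,v_s\circ\sigma_{(1-s)x+sy}.$$
The formula for $V(\varphi)$ follows from (2.1). ∎

**Lemma 3.** *Let $L\subset W\subset[0,1]\times U(N)$, with $L$ compact and $W$ open. Suppose each fibre $L_s=\{u:(s,u)\in L\}$ is nonempty and connected. Then any $u_0\in L_0$ and $u_1\in L_1$ are the endpoints of a continuous path $u\colon[0,1]\to U(N)$ whose graph lies in $W$.*

*Proof.* Fix $s$. Since $L_s$ is compact, there are a relatively open interval $I\ni s$ and an open set $O\supset L_s$ with $I\times O\subset W$. Replace $O$ by its component containing $L_s$. This is open and path connected, because $U(N)$ is a manifold. The set $\{t:L_t\not\subset O\}$ is the projection of a compact set and misses $s$. So we may shrink $I$ until $L_t\subset O$ for all $t\in I$.

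These intervals cover $[0,1]$. Take $0=s_0<\dots<s_l=1$ such that each $[s_{i-1},s_i]$ lies in one of them. Choose $u(s_i)\in L_{s_i}$, with the prescribed values at $0$ and $1$. On $[s_{i-1},s_i]$, join $u(s_{i-1})$ to $u(s_i)$ inside the corresponding set $O$. ∎

For $f\in D$, put $\omega_f(\delta)=\max\{\|f(t)-f(t')\|:|t-t'|\le\delta\}$.

**Lemma 4.** *Let $\iota\colon D\to E$ be a homomorphism of blocks and let $F\subset D$ be finite. Suppose $\omega_f(V(\iota))<\varepsilon$ for all $f\in F$. Then for any two homomorphisms $\varphi,\psi$ from $E$ to a block $Z_{P,Q}$, there is a unitary $u\in Z_{P,Q}$ with*
$$\|u\,\varphi\iota(f)\,u^*-\psi\iota(f)\|<\varepsilon\qquad(f\in F).$$

*Proof.* Let $\pi,\rho$ be representations of $D$ of the same dimension. Say that a unitary $u$ *matches* $\pi$ to $\rho$ if there are unitaries $v,w$ and points $x,y\in\Delta$ with
$$\pi=\mathrm{Ad}\,v\circ\sigma_x,\qquad\rho=\mathrm{Ad}\,w\circ\sigma_y,\qquad u=wv^*. \tag{3.1}$$
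Matching has three properties.

(i) *If $u$ matches $\pi$ to $\rho$, then*
$$\|u\pi(f)u^*-\rho(f)\|\le\omega_f\big(d(\mathrm{tr}\circ\pi,\mathrm{tr}\circ\rho)\big).$$
The left side equals $\|\sigma_x(f)-\sigma_y(f)\|$, so this follows from (2.1).

(ii) *The unitaries matching $\pi$ to $\rho$ form a nonempty connected set.* The points $x,y$ are determined by $\pi,\rho$. The possible $v$ form a coset of the unitary group of the finite-dimensional C\*-algebra $\sigma_x(D)'$, and this group is connected. The same holds for $w$, and $(v,w)\mapsto wv^*$ is continuous.

(iii) *If $u$ matches $\pi$ to $\rho$, then $u\otimes1_n$ matches $\pi\otimes1_n$ to $\rho\otimes1_n$. The same holds with the tensor factors exchanged.* To put $\sigma_x\otimes1_n$ in normal form, list its summands in the order $e_0,\mathrm{ev}_{x_1},\dots,\mathrm{ev}_{x_k},e_1$. Then group the surplus copies of $e_0,e_1$ into copies of $\mathrm{ev}_0,\mathrm{ev}_1$. The permutation matrix $z$ that does this is independent of $x\in\Delta$. So (3.1) holds for the amplified representations with the unitaries $(v\otimes1)z$ and $(w\otimes1)z$, and $z$ cancels in their quotient.

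Now define subsets of $[0,1]\times U(PQ)$ by
$$L=\{(s,u):u\text{ matches }\varphi_s\iota\text{ to }\psi_s\iota\},$$
$$W=\{(s,u):\|u\,\varphi_s\iota(f)\,u^*-\psi_s\iota(f)\|<\varepsilon\text{ for all }f\in F\}.$$
The set $W$ is open. The set $L$ is compact, because (3.1) is a closed condition on $(s,u,v,w,x,y)$ and these variables range over a compact space.

Lemma 1(a), applied to the traces $\mathrm{tr}\circ\varphi_s$ and $\mathrm{tr}\circ\psi_s$ of $E$, gives $d(\mathrm{tr}\circ\varphi_s\iota,\mathrm{tr}\circ\psi_s\iota)\le V(\iota)$. Hence $L\subset W$ by (i). The fibres of $L$ are nonempty and connected by (ii).

Both $\varphi_0\iota$ and $\psi_0\iota$ take values in $M_P\otimes1$. So by (ii) and (iii), $L_0$ meets $M_P\otimes1$. Likewise $L_1$ meets $1\otimes M_Q$. Lemma 3 gives a path $u$ with graph in $W$ and endpoints in these two subalgebras. This is the required unitary of $Z_{P,Q}$. ∎

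## 4. Proof of the theorem

### Step 1: (3) implies (2)

Let $\tau$ be the unique trace of $A$. We use simplicity only to know that $\tau$ is faithful on each $A_m$.

Choose any traces $\tau_n$ on $A_n$ and extend them to states of $A$. Every weak\* cluster point of these states is a trace, so they converge to $\tau$. By Lemma 1(b), $d(\tau_n|_{A_m},\tau|_{A_m})\to0$ for each $m$. Since the $\tau_n$ were arbitrary, Lemma 1(a) gives $V(\iota_{n,m})\to0$.

### Step 2: (2) implies (3)

A cluster point as in Step 1 is a trace on $A$. By Lemma 1(a), the restrictions to $A_m$ of any two traces of $A$ are at distance at most $V(\iota_{n,m})$ for every $n\ge m$. So the trace is unique.

Fix $m$ and write $\iota=\iota_{n,m}$. Since $\iota$ is injective, $\iota(h)$ has spectrum $[0,1]$, so every point of $[0,1]$ is an eigenvalue of some $\iota_{s}(h)$. The ordered eigenvalues move by at most $V(\iota)$ as $s$ varies. Therefore
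$$\text{for every }s,\text{ each point of }[0,1]\text{ is within }V(\iota)\text{ of an eigenvalue of }\iota_s(h). \tag{4.1}$$

A nonzero closed ideal of $A$ contains a nonzero element $f$ of some $A_m$. This $f$ vanishes nowhere on some open interval $J\subset(0,1)$. For large $n$, (4.1) shows that every $\iota_s$ has a summand $\mathrm{ev}_t$ with $t\in J$. Thus $\iota(f)$ vanishes nowhere, so no irreducible representation of $A_n$ kills it. It therefore generates $A_n$ as a closed ideal, and the given ideal contains $1$. So $A$ is simple.

### Step 3: two systems satisfying (2) have isomorphic limits

A system satisfying (2) has the following two properties.

**(E)** *Every block has a homomorphism to every sufficiently late stage.*

Write $A_n=Z_{p_n,q_n}$ and $\iota=\iota_{n,1}$. The matrices $\iota_0(h)$ and $\iota_1(h)$ have at most $p_n$ and $q_n$ distinct eigenvalues, respectively. By (4.1), $2V(\iota_{n,1})\min(p_n,q_n)\ge1$. So $p_n,q_n\to\infty$, and Lemma 2 applies.

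**(R)** *Given a finite subset $F$ of some stage and $\varepsilon>0$, every sufficiently late stage $C$ is $(F,\varepsilon)$-rigid. That is, $F\subset C$, and any two homomorphisms from $C$ to a block are unitarily conjugate to within $\varepsilon$ on $F$.*

This follows from Lemma 4 and uniform continuity of the elements of $F$.

What remains is Elliott's intertwining. Let $(A_n)$ and $(B_n)$ satisfy (2), with limits $A$ and $B$. Fix dense sequences in $\bigcup A_n$ and $\bigcup B_n$. We choose stages $C_1\subset C_3\subset\cdots$ of the first system, stages $C_2\subset C_4\subset\cdots$ of the second, finite sets $F_j\subset C_j$, and homomorphisms $\theta_j\colon C_j\to C_{j+1}$ such that:

* $F_j$ contains the first $j$ terms of the relevant dense sequence, and contains $F_{j-2}$ and $\theta_{j-1}(F_{j-1})$ when these are defined;
* $C_j$ is $(F_j,2^{-j})$-rigid;
* $\|\theta_{j+1}\theta_j(f)-f\|<2^{-j}$ for $f\in F_j$.

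Choose $F_1$, and then $C_1$ by (R). Given $C_j$, use (E) to choose any homomorphism $\theta_j$ from $C_j$ to a stage $C'$ of the other system, with $C'\supset C_{j-1}$ if $j>1$. In that case $\theta_j\theta_{j-1}$ and the inclusion are two homomorphisms $C_{j-1}\to C'$. By rigidity of $C_{j-1}$, we may conjugate $\theta_j$ by a unitary of $C'$ so that they agree to within $2^{-(j-1)}$ on $F_{j-1}$. Now choose $F_{j+1}$, and use (R) to choose $C_{j+1}$ strictly later than $C'$. This completes the induction.

For $f\in F_j$,
$$\|\theta_{j+2}f-\theta_jf\|\le\|\theta_{j+2}(f-\theta_{j+1}\theta_jf)\|+\|\theta_{j+2}\theta_{j+1}(\theta_jf)-\theta_jf\|<2^{-j}+2^{-j-1}.$$
The $\theta_j$ are contractive, so the odd-indexed ones converge pointwise on $\bigcup A_n$ and the even-indexed ones converge pointwise on $\bigcup B_n$. The limits extend to homomorphisms $\alpha\colon A\to B$ and $\beta\colon B\to A$. On $F_j$, the relevant limit is within $2^{1-j}$ of $\theta_j$. For odd $j$ and $f\in F_j$, it follows that
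$$\|\beta\alpha f-f\|\le\|\alpha f-\theta_jf\|+\|\beta\theta_jf-\theta_{j+1}\theta_jf\|+\|\theta_{j+1}\theta_jf-f\|\le2^{2-j}.$$
Letting $j\to\infty$ gives $\beta\alpha=\mathrm{id}_A$. In the same way $\alpha\beta=\mathrm{id}_B$.

Finally, $\mathcal Z$ is the limit of a system satisfying (3). So (1) implies (3), and Steps 1 and 3 show that (2) implies (1). ∎

## 5. Complements

### 5.1. Existence of a system satisfying (2)

**Lemma 5.** *Let $\mu$ be a faithful trace on a block $D$. For large $N$ there are embeddings $\gamma_N\colon D\to Z_{N,N+1}$ such that $d(\tau_N\circ\gamma_N,\mu)\to0$ for every choice of traces $\tau_N$ on $Z_{N,N+1}$.*

*Proof.* Since $\mu$ has full support, $\Lambda_\mu$ extends to a continuous surjection of $[0,1]$ fixing $0$ and $1$. Let $\pi_N$ be the $N$-dimensional representation $\sigma_x$ with $x_1=0$ and $x_i=\Lambda_\mu(i/k)$ for $2\le i\le k$. As $N\to\infty$, we have $k\to\infty$ while $a,b$ stay bounded. By convergence of Riemann sums, $\mathrm{tr}\circ\pi_N\to\mu$ weak\*, and hence in $d$ by Lemma 1(b).

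Lemma 2, applied to $\pi_N$ and $\pi_{N+1}$, gives $\gamma_N$ with $V(\gamma_N)\to0$. Lemma 1(a) gives $d(\tau_N\circ\gamma_N,\mathrm{tr}\circ\pi_N)\le V(\gamma_N)$, which proves the stated convergence.

The spectrum of $\gamma_N(h)$ contains $0$ and $1$. It is connected, because blocks have no nontrivial projections. So every $\mathrm{ev}_t$ with $0<t<1$ occurs in some fibre of $\gamma_N$, and $\gamma_N$ is injective. ∎

Given $A_1\subset\dots\subset A_n$, apply Lemma 5 to $A_n$ and any faithful trace $\mu$. For $m\le n$, the traces $\tau_N\circ\gamma_N|_{A_m}$ converge weak\* to the faithful trace $\mu|_{A_m}$. So $V(\gamma_N|_{A_m})\to0$ by Lemma 1. Take as the next inclusion a $\gamma_N$ for which these $n$ variations are all below $1/n$. The resulting system satisfies (2).

### 5.2. The Fraïssé limit

Let $\mathscr K$ be the category of blocks with a faithful trace, with trace-preserving embeddings as morphisms. In [M2], $\mathcal Z$ is defined as the limit $(M,\tau)$ of a sequence $(M_n,\tau|_{M_n})$ in $\mathscr K$ having the following properties.

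* *Universality.* Every object of $\mathscr K$ has an admissible trace-preserving embedding into $(M,\tau)$.
* *Homogeneity.* If $\kappa,\kappa'$ are two such embeddings of the same object, then $\kappa'$ is a pointwise limit of maps $\alpha\circ\kappa$ with $\alpha\in\mathrm{Aut}(M)$.

Here $\kappa\colon D\to M$ is *admissible* if, for all finite sets $F\subset D$, $G\subset M_n$ and all $\varepsilon>0$, there are morphisms $\theta,\theta'$ from $D,M_n$ to a common object with
$$\|\theta(f)-\theta'(g)\|\le\|\kappa(f)-g\|+\varepsilon\qquad(f\in F,\ g\in G).$$
We need only two immediate consequences. The inclusions $M_m\subset M$ are admissible, and precomposing with a morphism of $\mathscr K$ preserves admissibility.

**Proposition 6.** *The system $(M_n)$ satisfies (2) and (3). Hence the theorem also holds with this definition of $\mathcal Z$.*

*Proof.* The trace $\tau$ is faithful on each $M_m$. By Steps 1 and 2, it suffices to show that $M$ has no other trace.

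Put $D=M_m$ and $\mu=\tau|_D$, and let $\lambda$ denote the Lebesgue trace on any block. For a faithful trace $\nu$ on $D$, the map $R_\nu(f)=f\circ\Lambda_\nu$ is a morphism $(D,\nu)\to(D,\lambda)$. Take $\gamma_N$ from Lemma 5 and put $\nu_N=\lambda\circ\gamma_N$, which is faithful. Choose admissible embeddings $\kappa$ of $(D,\lambda)$ and $\kappa_N$ of $(Z_{N,N+1},\lambda)$.

Homogeneity applies to the inclusion and $\kappa R_\mu$, which both embed $(D,\mu)$. It also applies to $\kappa R_{\nu_N}$ and $\kappa_N\gamma_N$, which both embed $(D,\nu_N)$. Moreover,
$$\|R_\mu(h)-R_{\nu_N}(h)\|=d(\mu,\nu_N)\to0 .$$
So there are automorphisms $\alpha_N$ of $M$ with $\alpha_N\kappa_N\gamma_N(h)\to h$.

Let $\tau'$ be any trace on $M$, and apply Lemma 5 to the traces $\tau_N=\tau'\circ\alpha_N\kappa_N$. For $g\in C[0,1]$ we obtain
$$\tau'(g(h))=\lim_N\tau_N\big(\gamma_N(g(h))\big)=\tau(g(h)).$$
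Thus $\tau'=\tau$ on every $M_m$. ∎

### 5.3. Endomorphisms

Masumoto also shows that admissible endomorphisms of $\mathcal Z$ are approximately inner [M2, Proposition 3.14], a special case of [JS, Theorem 7.6]. Property (R) gives the general case if we quote one further result, which is used nowhere else in this paper.

Blocks are semiprojective [ELP]. In particular, a homomorphism from a block to the limit of a system is a pointwise limit of homomorphisms into the stages.

**Corollary 7.** *Every unital endomorphism $\rho$ of $\mathcal Z$ is approximately inner.*

*Proof.* Write $\mathcal Z$ as the limit of a system $(A_n)$. Given a finite set $F\subset A_m$ and $\varepsilon>0$, choose an $(F,\varepsilon)$-rigid stage $A_n$. Choose $\varphi\colon A_n\to A_l$, with $l\ge n$, that is within $\varepsilon$ of $\rho$ on $F$. Rigidity, applied to $\varphi$ and the inclusion, gives a unitary $u\in A_l$ with $\|ufu^*-\rho(f)\|<2\varepsilon$ for all $f\in F$. ∎

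### 5.4. The standing assumption on connecting maps

As in [M2], our connecting maps are unital and injective. This is automatic for a nonzero $*$-homomorphism $\varphi$ from $Z_{p,q}$ to a block when $p,q\ge2$.

Indeed, the target has no nontrivial projections, so $\varphi$ is unital and the spectrum of $\varphi(h)$ is an interval $J$. The map $\varphi$ factors through restriction to $J$. If $J$ missed an endpoint of $[0,1]$, the target would contain a unital copy of $M_p$ or $M_q$, which is impossible. So $J=[0,1]$, and $\varphi$ is injective as in Lemma 5.

For degenerate blocks the assumption cannot be dropped. Copies of $Z_{1,1}=C[0,1]$ connected by point evaluations have limit $\mathbb C$.
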